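\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\toP}{\xrightarrow{\ \Pee\ }}

\title{Clustering at all degrees in a hyperbolic model of complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the clustering function $c(k)$ of the hyperbolic random graph of Krioukov et al., with $n$ vertices and parameters $\alpha>\frac12$ and $\nu>0$. Fountoulakis, van der Hoorn, M\"uller and Schepers determined $c(k_n)$ asymptotically along any one sequence $k_n\ll n^{1/(2\alpha+1)}$. Here we treat all degrees that occur in the graph simultaneously, from $2$ up to the maximum degree.

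We show that a deterministic function approximates the whole clustering function with uniformly vanishing relative error if and only if $\alpha\le\frac34$ or $\alpha>1$, and we give this function explicitly. For $\frac34<\alpha<1$ the largest relative error tends in probability to $\pi(4\alpha-3)/(4\alpha\nu)$. The exceptional degrees then range from an explicit multiple of $(n/\log n)^{1/(2\alpha+1)}$ to order $n^{1/(4\alpha-1)}$, and both ends are sharp. For $\alpha=1$ the largest relative error has a non-degenerate limit law, which we identify. We also determine the largest deviation among the clustering coefficients of individual vertices of polynomial degree.
\end{abstract}

\section{Introduction and main results}

This paper concerns the random graph that Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB} proposed as a model of complex networks. Following~\cite{FHMS}, we call it the KPKVB model. In practice its clustering function is read off from a single graph, as a plot with one point for each degree that occurs. We determine when this entire plot obeys a law of large numbers, and what happens when it does not.

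\subsection{KPKVB model}

Fix $\alpha>\frac12$ and $\nu>0$, and put $R=2\log(n/\nu)$. The vertices of $G_n=G(n;\alpha,\nu)$ are $n$ independent points of the hyperbolic plane whose polar coordinates $(r,\theta)$ have density
\[
\frac{\alpha\sinh(\alpha r)}{2\pi(\cosh(\alpha R)-1)},\qquad 0\le r\le R,\quad -\pi<\theta\le\pi .
\]
Two points are adjacent, written $u\adj v$, when their hyperbolic distance is at most $R$. Gugelmann, Panagiotou and Peter~\cite{GPP} proved that the degrees follow a power law with exponent $2\alpha+1$ and that the maximum degree is $n^{1/(2\alpha)+o(1)}$.

\subsubsection*{Clustering}

Let $T(v)$ count the triangles that contain $v$. The clustering coefficient of $v$ is $c(v)=T(v)/\binom{\deg v}{2}$, or $0$ if $\deg v<2$. Let $N(k)$ count the vertices of degree $k$. We say that $k$ \emph{occurs} if $N(k)\ge1$, and in that case the \emph{clustering function} at $k$ is
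\[
c(k;G_n)=\frac1{N(k)}\sum_{v:\,\deg v=k}c(v).
\]

The average of $c(v)$ over all vertices was bounded away from zero in~\cite{GPP}. Fountoulakis, van der Hoorn, M\"uller and Schepers~\cite{FHMS} found its limit. They also found an explicit function $\gamma(k)$ such that
\begin{equation}\label{eq:old}
c(k_n;G_n)/\gamma(k_n)\toP1
\end{equation}
if $k_n\ge2$ is constant or $1\ll k_n\ll n^{1/(2\alpha+1)}$ \cite[Theorems 1.2 and 1.3]{FHMS}. Their range ends where it does because a prescribed degree $k_n\gg n^{1/(2\alpha+1)}$ is unlikely to occur. The graph nevertheless has polynomially many vertices of larger degree, about which \eqref{eq:old} says nothing. Nor does \eqref{eq:old} control all smaller degrees at once.

Stegehuis, van der Hofstad and van Leeuwaarden~\cite{SHL} obtained the order of magnitude of $c(k)$ from a variational principle, including a finite-size regime $n^{3-4\alpha}k^{4\alpha-4}$ for $\alpha<\frac34$ and $k\gg\sqrt n$. Using variance estimates, they argued that $c(k)$ is self-averaging at each $k$ when $\alpha<1$. Van der Hofstad, van der Hoorn and Maitra treated general spatial inhomogeneous random graphs, for fixed $k$~\cite{HHM1} and in the infinite-volume limit~\cite{HHM2}. In the spatial preferential attachment model, Iskhakov et al.~\cite{IKMPP} bounded the clustering coefficients of individual high-degree vertices, and found vertices of subpolynomial degree with atypically large ones. The global clustering coefficient of the KPKVB model, a different statistic, is studied in~\cite{CF,HOT}.

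\subsubsection*{Notation}

We write
\[
L=\frac n\nu,\qquad a=\frac{2\alpha\nu}\pi,\qquad \xi=\frac{2a}{2\alpha-1},\qquad \beta=\frac{4\alpha-3}{2a}=\frac{\pi(4\alpha-3)}{4\alpha\nu}.
\]
Fix a point $o$ on a Euclidean circle of diameter $D$, or on a line if $D=\infty$. Let $A_D(p,q,s)$ be the measure, with respect to arc length in each variable, of the pairs $(x,x')$ on it whose Euclidean distances satisfy $|x-o|\le p$, $|x'-o|\le q$ and $|x-x'|\le s$. The function of~\cite[Section 3]{FHMS}, in the variable $w=e^{y/2}$, is
\begin{equation}\label{eq:gamma}
\gamma(k)=\frac1{p_k}\int_1^\infty P(w)\,\Pee(\Po(\xi w)=k)\,2\alpha w^{-2\alpha-1}\,dw .
\end{equation}
Here $p_k$ is the same integral without the factor $P(w)$, and
\[
P(w)=\frac{a^2}{(\xi w)^2}\iint_{[1,\infty)^2}A_\infty(wz,wz',zz')\,(zz')^{-2\alpha-1}\,dz\,dz'
\]
is the probability that two random neighbours of a point of weight $w$ are adjacent in the infinite limit model. A closed form for $\gamma(k)$ is given in~\cite[Theorem 1.2]{FHMS}. For $\alpha<\frac34$ and $s\ge0$ put
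\[
F(s)=\iint_{(0,\infty)^2}A_{1/s}(z,z',zz')\,(zz')^{-2\alpha-1}\,dz\,dz' .
\]
Our approximation to the clustering function is
\[
\gamma_n(k)=\gamma(k)\cdot
\begin{cases}
1&\text{if }\alpha>\frac34,\\
\min\{1,\log(n/k)/\log k\}&\text{if }\alpha=\frac34,\\
F\big(k^2/(\xi^2L)\big)/F(0)&\text{if }\frac12<\alpha<\frac34 .
\end{cases}
\]
For a set $\cK$ of degrees let
\[
\Delta_n(\cK)=\max\Big\{\Big|\frac{c(k;G_n)}{\gamma_n(k)}-1\Big|:\ k\in\cK,\ k\ge2,\ k\text{ occurs}\Big\},\qquad \Delta_n=\Delta_n([2,\infty)),
\]
with $\max\emptyset=0$. An event holds \emph{a.a.s.} if its probability tends to one, and \emph{w.o.p.} (with overwhelming probability) if it fails with probability $O(n^{-C})$ for every $C$. The positive constants $C$ and $\kappa$ may change from line to line and may depend on all fixed parameters.

\subsection{Main results}

\subsubsection{The whole clustering function}

The following random variable appears at $\alpha=1$. For $0<s<s'$ and $x\in\mathbb R$ let
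\[
\psi(s,s',x)=\frac12\int_1^\infty\big|[-sz,sz]\cap[x-s'z,x+s'z]\big|\,z^{-3}\,dz\ \in(0,s].
\]
Take a Poisson process of points $(s,s',x)$ with intensity $\xi(ss')^{-3}\,ds\,ds'\,dx$ on this domain. Give each point independent Poisson marks $Z$ and $Z'$, with means $2/(\xi s^3)$ and $2/(\xi s'^3)$. Taking the supremum over all points, set
\begin{equation}\label{eq:Delta}
\Delta=\beta\,\sup\,\max\Big\{\frac{\psi(s,s',x)}{s(1+Z)},\ \frac{\psi(s,s',x)}{s'(1+Z')}\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha>\frac12$ and $\nu>0$ be fixed.
\begin{enumerate}
\item[(i)] If $\alpha\le\frac34$ or $\alpha>1$, then $\Delta_n\toP0$.
\item[(ii)] If $\frac34<\alpha<1$, then $\Delta_n\toP\beta$.
\item[(iii)] If $\alpha=1$, then $\Delta_n$ converges in distribution to $\Delta$. Here $0<\Delta\le\beta$ almost surely and $\Pee(\Delta=\beta)=1-e^{-\xi^2/6}$.
\end{enumerate}
In cases (ii) and (iii) there are no deterministic functions $f_n$ such that the maximum of $|c(k;G_n)/f_n(k)-1|$ over the occurring degrees $k\ge2$ tends to zero in probability.
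\end{theorem}

Thus the uniform law of large numbers fails exactly when the power-law exponent lies in $(\frac52,3]$.

\subsubsection{The exceptional degrees}

Our second result locates the failure. For $\frac34<\alpha<1$ define
\[
K_1=\Big(\frac{\alpha(2\alpha+1)\xi^{2\alpha}}{1-\alpha}\cdot\frac n{\log n}\Big)^{1/(2\alpha+1)},\qquad K_2=n^{1/(4\alpha-1)} .
\]

\begin{theorem}\label{thm:window}
Fix $0<\eps<1$ and let $\omega_n\to\infty$.
\begin{enumerate}
\item[(i)] If $\frac34<\alpha<1$, then $\Delta_n\big([2,(1-\eps)K_1]\cup[\omega_nK_2,\infty)\big)\toP0$.
\item[(ii)] If $\frac34<\alpha<1$ and $(1+\eps)K_1\le K\ll K_2$, then $\Delta_n\big([K,(1+\eps)K]\big)\toP\beta$.
\item[(iii)] If $\alpha=1$, then $\Delta_n\big([2,n^{1/3}/\omega_n]\cup[\omega_nn^{1/3},\infty)\big)\toP0$.
\end{enumerate}
\end{theorem}

\subsubsection{Individual vertices}

Let $\Delta_n^*(K)$ be the maximum of $|c(v)/\gamma_n(\deg v)-1|$ over all vertices of degree at least $K$.

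\begin{theorem}\label{thm:vertex}
If $\frac12<\alpha\le\frac34$, then $\Delta_n^*(n^\delta)\toP0$ for every fixed $\delta>0$. If $\alpha>\frac34$, $j\ge0$ is a fixed integer and
\[
n^{1/(2\alpha+(j+1)(2\alpha-1))}\ll K\ll n^{1/(2\alpha+j(2\alpha-1))},
\]
then $\Delta^*_n(K)\toP j\beta$.
\end{theorem}

\subsubsection{Scaling of $\gamma_n(k)$}

\begin{proposition}\label{prop:scaling}
Let $\frac12<\alpha<\frac34$, and let $B$ be the beta function. Then $F$ is positive and continuous on $[0,\infty)$, and
\[
F(s)\sim\frac{2B(\frac32-2\alpha,\frac12)}{(2\alpha-1)^2}\,s^{4\alpha-3}\qquad(s\to\infty).
\]
Moreover $\gamma_n(k)\sim\gamma(k)$ for $k\ll\sqrt n$, while for $k\gg\sqrt n$
\[
\gamma_n(k)\sim\tfrac12B\big(\tfrac32-2\alpha,\tfrac12\big)\,(n/\nu)^{3-4\alpha}\,(k/\xi)^{4\alpha-4}.
\]
\end{proposition}

This confirms the finite-size exponents of~\cite{SHL}, and supplies the constant and the crossover at $k\asymp\sqrt n$.

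\subsection{Additional observations}

\subsubsection{The transitions at $\alpha=3/4$ and $\alpha=1$}

For $\alpha>\frac34$ a typical vertex of degree $k$ lies in about $k/\beta$ triangles. With probability of order $k^{1-2\alpha}$, a vertex of larger degree is so close to it as to be adjacent to almost all of its neighbours, which adds about $k$ triangles. Such pairs exist up to degree $n^{1/(4\alpha-1)}$. They are hidden by averaging only when many vertices have the same degree, that is, up to about $n^{1/(2\alpha+1)}$. The first exponent exceeds the second exactly when $\alpha<1$. For $\alpha\le\frac34$ the typical number of triangles is much larger than $k$, so the extra ones do not matter.

\subsubsection{Single sequences of degrees}

We have $K_1\ll n^{1/(2\alpha+1)}$, so for $\frac34<\alpha<1$ uniform convergence already fails inside the range of \eqref{eq:old}. There is no contradiction, because the exceptional degrees are random. Any prescribed $k_n$ is a.a.s.\ not one of them; see Proposition~\ref{prop:shared}(c).

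\subsection{Outline of the paper}

Section~\ref{sec:prelim} contains geometric estimates and the passage to a Poisson process. In Section~\ref{sec:typical} we compute the expected number of triangles at a given point. Section~\ref{sec:small} deals with degrees up to a small power of $n$. In Section~\ref{sec:vertices} we approximate the clustering coefficients of all remaining vertices simultaneously and prove Theorem~\ref{thm:vertex}. Section~\ref{sec:shared} describes which vertices have equal degrees, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:window}. The proofs do not use \eqref{eq:old}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell=\log n$, $w^*=n^{1/(2\alpha)}\ell$ and $b=\min\{1,2\alpha-1\}$.

\subsection{Weights and chords}

Give a point $u=(r,\theta)$ the \emph{weight} $w_u=e^{(R-r)/2}\in[1,L]$ and the \emph{position} $x_u=L\theta/2$. These are the coordinates of~\cite{FM,FHMS}, with the height replaced by a weight as in~\cite{BKL}. We regard $x_u$ as arc length on a Euclidean circle of diameter $L$ and use the chord distance
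\[
\rho(u,v)=L\,|\sin((\theta_u-\theta_v)/2)| .
\]
It satisfies the triangle inequality. The positions within distance $s$ of a given one form an arc of length $2L\arcsin\min\{1,s/L\}\le\pi\min\{s,L\}$. Let $\mu$ be $n$ times the law of a vertex. Then
\[
d\mu=a\,\chi(w)\,w^{-2\alpha-1}\,dx\,dw,\qquad \chi(w)=\frac{1-(w/L)^{4\alpha}}{(1-L^{-2\alpha})^2}.
\]
In particular a.a.s.\ no vertex has weight above $w^*$. Note that $w^*\le n^{1-\kappa}$.

\begin{lemma}\label{lem:adj}
If $u\adj v$, then $\rho(u,v)\le w_uw_v$. If $\rho(u,v)\le(1-2(w_u\vee w_v)^2/L^2)\,w_uw_v$, then $u\adj v$.
\end{lemma}

\begin{proof}
Write $w=w_u$ and $z=w_v$. The hyperbolic distance $d$ satisfies
\[
\cosh d=\cosh(r_u-r_v)+2\sinh r_u\sinh r_v\sin^2((\theta_u-\theta_v)/2).
\]
Hence $u\adj v$ if and only if $\rho(u,v)^2\le(wz)^2Q$, where
\[
Q=\frac{\big(1-(w/(zL))^2\big)\big(1-(z/(wL))^2\big)}{\big(1-(w/L)^4\big)\big(1-(z/L)^4\big)} .
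\]
If $wz\le L$ then $Q\le1$, and otherwise $\rho(u,v)\le L<wz$. This proves the first claim. The second follows from $Q\ge1-2(w\vee z)^2/L^2$.
\end{proof}

Let $\cB(v)$ be the set of points adjacent to $v$. Put $m(w_v)=\mu(\cB(v))$ and $g(u,v)=\mu(\cB(u)\cap\cB(v))$.

\begin{lemma}\label{lem:balls}
\begin{enumerate}
\item[(a)] For $z\ge1$, the points of $\cB(v)$ of weight at least $z$ have measure at most $Cw_vz^{1-2\alpha}$.
\item[(b)] For $w\le w^*$ we have $m(w)=\xi w\,\big(1+O((w/L)^b)\big)$.
\item[(c)] $g(u,v)\le C(w_u\wedge w_v)\min\big\{1,\big((w_u\vee w_v)/\rho(u,v)\big)^{2\alpha-1}\big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $\cB(v)$ of weight $z$ form an arc of length at most $\pi w_vz$, which gives (a). For $w_v=w$ and $z\le L/w$, this arc has length $2wz(1+O((wz/L)^2))$ by Lemma~\ref{lem:adj}, and $\chi(z)=1+O(1/L+(z/L)^2)$. Integrating over $z\le L/w$, and using (a) for larger $z$, gives (b). A common neighbour of $u$ and $v$ has weight at least $\rho(u,v)/(w_u+w_v)$, so (c) follows from (a) applied to the lighter point.
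\end{proof}

\subsection{The Poissonized model}

Let $\cP$ be a Poisson process with intensity $\mu$, and let $G_{\Po}$ be the graph on $\cP$ with the same adjacency rule. Conditioning on $|\cP|=n$ gives $G_n$. We use the Mecke formula~\cite[Chapter 4]{LP} for all first moments and union bounds over vertices.

Write $I_1(f)=\sum_{u\in\cP}f(u)-\int f\,d\mu$. Bernstein's inequality states that
\begin{equation}\label{eq:bern}
\Pee(|I_1(f)|\ge y)\le2\exp\Big(-\frac{y^2}{2\int f^2\,d\mu+y\|f\|_\infty}\Big).
\end{equation}
It follows that w.o.p.\ all vertices satisfy
\begin{equation}\label{eq:deg}
|\deg v-m(w_v)|\le\ell\sqrt{m(w_v)}+\ell^2 .
\end{equation}
The same holds in $G_n$, as $\Pee(|\cP|=n)\asymp n^{-1/2}$. If $\varphi_\lambda$ denotes the centred normal density with variance $\lambda\ge1$, the local limit theorem gives
\begin{equation}\label{eq:llt}
\sup_{j\in\mathbb Z}\big|\Pee(\Po(\lambda)=j)-\varphi_\lambda(j-\lambda)\big|\le C/\lambda .
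\end{equation}

\begin{lemma}\label{lem:transfer}
Fix $\delta>0$. The graphs $G_n$ and $G_{\Po}$ can be coupled so that a.a.s.\ they have the same vertices of degree at least $n^\delta$, with the same degrees and clustering coefficients.
\end{lemma}

\begin{proof}
Let $S_1$ be the set of points of weight at least $n^{\delta/2}$. Let $S$ be the union of $S_1$ and the sets $\cB(v)$ with $v\in\cP\cap S_1$. By \eqref{eq:deg}, in both models a.a.s.\ all vertices of degree at least $n^\delta$ lie in $S_1$. Their degrees and clustering coefficients are determined by $\cP\cap S$. So it suffices to show that conditioning on $|\cP|=n$ changes the law of $\cP\cap S$ by $o(1)$ in total variation.

Reveal $\cP$ on $S_1$ and then on $S\setminus S_1$. By Lemma~\ref{lem:balls}(a), $\E\mu(S)=o(n)$. At each of the two stages, the number of points found minus the measure revealed therefore has second moment $o(n)$. Hence $|\cP\cap S|-\mu(S)=o_\Pee(\sqrt n)$. Given $\cP\cap S$, the number of other points is Poisson with mean $n-\mu(S)$. The density of the conditioned law with respect to the unconditioned one is thus
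\[
\frac{\Pee(\Po(\lambda)=j)}{\Pee(\Po(n)=n)}\qquad\text{evaluated at }\lambda=n-\mu(S),\ j=n-|\cP\cap S| .
\]
By \eqref{eq:llt} it tends to one in probability. It is non-negative with mean one, so it also tends to one in $L^1$.
\end{proof}

\section{Triangles at a typical point}\label{sec:typical}

Add a point $v$ of weight $w$ to $\cP$. The mean of $T(v)$ is
\begin{equation}\label{eq:t}
t(w)=\frac12\int_{\cB(v)}g(u,v)\,d\mu(u)=\frac{a^2}2\iint_{[1,L]^2}\cA(w,z,z')\,\chi(z)\chi(z')\,(zz')^{-2\alpha-1}\,dz\,dz',
\end{equation}
where $\cA(w,z,z')$ is the measure of the pairs of positions at which points of weights $z$ and $z'$ form a triangle with $v$. Put $w_0=\min\{w,L/w\}$ and $\vartheta=1-2\max\{w,z,z'\}^2/L^2$. Lemma~\ref{lem:adj} gives
\begin{equation}\label{eq:sandwich}
A_L(\vartheta wz,\vartheta wz',\vartheta zz')\le\cA(w,z,z')\le A_L(wz,wz',zz')\le\pi^2\,wzz'\min\{z,z',w_0\}.
\end{equation}
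For the last inequality let $z\le z'$. The first point lies in an arc of length at most $\pi\min\{wz,L\}$, and given this point the second lies in an arc of length at most $\pi z'\min\{w,z\}$. Note also that $A_D(p,q,s)$ is continuous in $(1/D,p,q,s)$ and homogeneous of degree two in $(D,p,q,s)$.

\begin{lemma}\label{lem:tsmall}
Uniformly for $w\le n^{1/5}$, we have $2t(w)/m(w)^2=P(w)+O(n^{-b/5})$.
\end{lemma}

\begin{proof}
If $z,z'\le n^{1/5}$, then $\vartheta$, $\chi$ and the ratios of the relevant chords to their arcs are all $1+O(1/n)$. Hence $\cA=(1+O(1/n))A_\infty(wz,wz',zz')$. Both $\cA$ and $A_\infty(wz,wz',zz')$ are at most $\pi^2w^2zz'$, so the other pairs $(z,z')$ contribute $O(w^2n^{-b/5})$ to either integral. Now apply Lemma~\ref{lem:balls}(b).
\end{proof}

\begin{lemma}\label{lem:tlarge}
Fix $\delta>0$. Uniformly for $n^\delta\le w\le w^*$,
\[
t(w)\sim
\begin{cases}
\xi w/\beta&\text{if }\alpha>\frac34,\\
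2a\xi w\log w_0&\text{if }\alpha=\frac34,\\
\frac12a^2w^{4-4\alpha}F(w^2/L)\asymp w\,w_0^{3-4\alpha}&\text{if }\alpha<\frac34 .
\end{cases}
\]
Moreover $t(w)\sim\binom k2\gamma_n(k)$ whenever $k\sim\xi w$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tlarge} and Proposition~\ref{prop:scaling}]
Let $w$ be any sequence in the range, and note that $w_0\ge n^\kappa$. Suppose that $z=o(w_0)$ and $z'=hz$ with $h>1$ fixed. Then $wz$ and $zz'$ are $o(L)$, and $wz+zz'<\vartheta wz'$ for large $n$. By the triangle inequality the adjacency of $v$ to the heavier point follows from the other two adjacencies. Thus
\begin{equation}\label{eq:local}
\cA(w,z,z')\sim 2wz\cdot2zz' .
\end{equation}

\emph{Case $\alpha>\frac34$.} By \eqref{eq:sandwich}, \eqref{eq:local} and dominated convergence,
\[
\frac{t(w)}w\to4a^2\int_1^\infty\!\int_z^\infty z^{1-2\alpha}z'^{-2\alpha}\,dz'\,dz=\frac{4a^2}{(2\alpha-1)(4\alpha-3)}=\frac\xi\beta .
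\]

\emph{Case $\alpha=\frac34$.} The pairs with $z,z'>w_0$ contribute $O(w)$ by \eqref{eq:sandwich}. For the others, take $z<z'$ by symmetry and substitute $z=w_0^y$, $z'=hz$. Dominated convergence gives
\[
\frac{t(w)}{w\log w_0}\to4a^2\int_0^1\!\int_1^\infty h^{-3/2}\,dh\,dy=2a\xi .
\]

\emph{Case $\alpha<\frac34$.} Now $\min\{\zeta,\zeta',1\}(\zeta\zeta')^{-2\alpha}$ is integrable on $(0,\infty)^2$. Up to a constant it dominates the integrand of $F$, so $F$ is finite, positive and continuous. By homogeneity,
\begin{equation}\label{eq:Fscale}
w^{4-4\alpha}F(w^2/L)=\iint_{(0,\infty)^2}A_L(wz,wz',zz')\,(zz')^{-2\alpha-1}\,dz\,dz' .
\end{equation}
Substitute $z=w_0\zeta$ and $z'=w_0\zeta'$ in \eqref{eq:t} and \eqref{eq:Fscale}, and divide by $ww_0^{3-4\alpha}$. By \eqref{eq:sandwich} the same function dominates both integrands. Along a subsequence, $w^2/L\to s\in[0,\infty]$. If $s<\infty$, then $\cA/(ww_0^3)$ and $A_L/(ww_0^3)$ have the same positive pointwise limit, by continuity of $A$. If $s=\infty$, then $wz=L\zeta$, $wz'=L\zeta'$ and $zz'=o(L)$, so both tend to $4\zeta\zeta'\arcsin\min\{1,\zeta,\zeta'\}$. This proves the asymptotics of $t(w)$. The case $s=\infty$ also shows that
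\[
\lim_{s\to\infty}s^{3-4\alpha}F(s)=\frac8{2\alpha-1}\int_0^\infty\zeta^{1-4\alpha}\arcsin\min\{1,\zeta\}\,d\zeta=\frac{2B(\frac32-2\alpha,\frac12)}{(2\alpha-1)^2},
\]
where the last step is an integration by parts.

\emph{Comparison with $\gamma_n$.} The same arguments with $L=\infty$, $w_0=w$ and $\chi=1$ give the asymptotics of $\frac12(\xi w)^2P(w)$ as $w\to\infty$. In particular $P$ is regularly varying. In \eqref{eq:gamma}, the variable $y=\xi w$ is averaged against a density proportional to $y^{k-2\alpha-1}e^{-y}$ on $[\xi,\infty)$. This puts superpolynomially small mass outside $|y-k|\le k^{2/3}$. Since $P\le1$, we get $\gamma(k)\sim P(k/\xi)$, which recovers the three regimes of~\cite[Proposition 1.4]{FHMS}:
\begin{equation}\label{eq:gammaasy}
\gamma(k)\sim\frac2{\beta k},\qquad \gamma(k)\sim\frac{4a\log k}k,\qquad \gamma(k)\sim\frac{(2\alpha-1)^2}4F(0)\,(k/\xi)^{2-4\alpha}
\end{equation}
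for $\alpha>\frac34$, $\alpha=\frac34$ and $\alpha<\frac34$ respectively. By the properties of $F$ just proved, $F(s')/F(s)\to1$ uniformly as $s'/s\to1$. The remaining claims now follow from the definition of $\gamma_n$.
\end{proof}

\section{Clustering at small degrees}\label{sec:small}

\begin{proposition}\label{prop:small}
If $\delta>0$ is small enough, then a.a.s.\ every $k\in[2,n^\delta]$ occurs in $G_n$, and $\Delta_n([2,n^\delta])\toP0$.
\end{proposition}

\begin{proof}
Let $S_k=\sum_{v:\deg v=k}c(v)$. We claim that, uniformly in $k\ge2$,
\begin{equation}\label{eq:L1}
\E|S_k-np_k\gamma(k)|+\E|N(k)-np_k|\le Cn^{1-\kappa}.
\end{equation}
We prove this for $S_k$. The proof for $N(k)$ is the same with $c(v)$ replaced by $1$.

Given its weight $w$, a vertex has degree $\mathrm{Bin}(n-1,m(w)/n)$. Given also that the degree is $k$, its neighbours are independent with law proportional to $\mu$ on its ball, so its clustering coefficient has mean $2t(w)/m(w)^2$. For $w\le n^{1/5}$, the binomial law is within $O(wn^{-4b/5})$ of $\Po(\xi w)$ in total variation, by Lemma~\ref{lem:balls}(b). Larger weights have probability $O(n^{-2\alpha/5})$. Lemma~\ref{lem:tsmall} and \eqref{eq:gamma} now give $\E S_k=np_k\gamma(k)+O(n^{1-b/5})$.

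Resampling one vertex affects only its own term in $S_k$ and the terms of its old and new neighbours. So it changes $S_k$ by at most $1+D+D'$, where $D$ and $D'$ are its old and new degrees. For $p=\min\{2,\alpha+\frac12\}\in(1,2\alpha)$ we have $\E D^p\le C$. Hence the increments of the martingale that exposes the vertices one by one have bounded $p$th moments. The inequality of von Bahr and Esseen~\cite{BE} states that $\E|\sum d_i|^p\le2\sum\E|d_i|^p$ for martingale differences $d_i$ and $1\le p\le2$. It gives $\E|S_k-\E S_k|\le Cn^{1/p}$, proving \eqref{eq:L1}.

We have $p_k\asymp k^{-2\alpha-1}$ by Stirling's formula, and $k\gamma(k)$ is bounded below by \eqref{eq:gammaasy}. So the relative errors in \eqref{eq:L1}, summed over $k\le n^\delta$, have expectation $O(n^{(2\alpha+3)\delta-\kappa})$. This is $o(1)$ for small $\delta$. Finally, $\gamma_n(k)/\gamma(k)\to1$ uniformly for $k\le n^\delta$ when $\delta<\frac12$.
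\end{proof}

\section{Individual vertices: proof of Theorem~\ref{thm:vertex}}\label{sec:vertices}

From now on $\delta>0$ is small and fixed, and we consider only degrees at least $n^\delta$. By Lemma~\ref{lem:transfer} we may work in $G_{\Po}$. Call a point \emph{heavy} if its weight lies in $[n^{\delta/2},w^*]$. By \eqref{eq:deg} and Lemma~\ref{lem:balls}, a.a.s.\ all vertices of degree at least $n^\delta$ are heavy, and $\deg v\sim\xi w_v$ uniformly over heavy vertices.

\subsection{Companions}

For a heavy point $v$ and $u\adj v$, define the \emph{share} $\phi_v(u)=g(u,v)/m(w_v)\in[0,1]$. Set $\phi_v(u)=0$ for other $u$. A vertex $u\ne v$ is a \emph{companion} of $v$ if $\phi_v(u)>\ell^{-4}$. Let $X(v)$ be the sum of the shares of the companions of $v$.

\begin{lemma}\label{lem:comp}
Let $\alpha\ge\frac34$, let $v$ be heavy and let $0<y<1$.
\begin{enumerate}
\item[(a)] If $\phi_v(u)>y$, then $w_u\ge\kappa yw_v$ and $\rho(u,v)\le Cy^{-2}(w_u\vee w_v)$.
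\item[(b)] $\mu\{u:\phi_v(u)>y\}\le Cy^{-2-2\alpha}w_v^{1-2\alpha}$.
\item[(c)] Fix $j\ge1$. The expected number of heavy vertices of weight at least $W$ that have $j$ or more neighbours of share above $y$ is at most $Cy^{-j(2+2\alpha)}\,nW^{-2\alpha-j(2\alpha-1)}$.
\end{enumerate}
In particular there is a constant $J$ such that a.a.s.\ no heavy vertex has more than $J$ companions.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:balls}(c), as $2\alpha-1\ge\frac12$. So the measure in (b) is at most $Cy^{-2}\int_{\kappa yw_v}^\infty(w_v+z)z^{-2\alpha-1}\,dz$, which gives (b). Part (c) follows from the Mecke formula and $\Pee(\Po(\lambda)\ge j)\le\lambda^j$. For the last claim take $y=\ell^{-4}$, $W=n^{\delta/2}$ and $j$ large.
\end{proof}

\begin{lemma}\label{lem:exist}
Fix $j\ge1$ and $0<\eps\le1$. Let $W\ge n^{\delta/2}$, and suppose that $Q=nW^{-2\alpha-j(2\alpha-1)}\to\infty$. Then a.a.s.\ at least $\kappa Q$ vertices with weight in $[W,(1+\eps)W]$ have $j$ companions of share $1-o(1)$.
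\end{lemma}

\begin{proof}
Take $\lfloor\pi L/W\rfloor$ disjoint arcs of length $W$. Call an arc good if it carries a vertex $v$ with weight in $[W,(1+\eps)W]$ and $j$ vertices with weights in $[6W,7W]$. The arcs are good independently, each with probability of order $W^{(j+1)(1-2\alpha)}$. So a.a.s.\ at least $\kappa Q$ are good.

Let $u$ be one of the $j$ heavier vertices of a good arc. Then $u\adj v$. If $u'\in\cB(v)$ has weight $z\le w^*$, then $\rho(u',u)\le zw_v+W\le\frac23zw_u$, so $u'\adj u$ by Lemma~\ref{lem:adj}. The rest of $\cB(v)$ has measure $o(w_v)$ by Lemma~\ref{lem:balls}(a).
\end{proof}

\subsection{Concentration of the number of triangles}

Companions are the only source of deviations.

\begin{proposition}\label{prop:vertex}
A.a.s., uniformly over all vertices of degree at least $n^\delta$,
\[
\frac{c(v)}{\gamma_n(\deg v)}=
\begin{cases}
1+o(1)&\text{if }\alpha\le\frac34,\\
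1+\beta X(v)+o(1)&\text{if }\alpha>\frac34 .
\end{cases}
\]
\end{proposition}

\begin{proof}
Add a fixed heavy point $v$ to $\cP$, and write $m=m(w_v)$ and $t=t(w_v)$. By Lemma~\ref{lem:tlarge}, $m\le Ct$ and $t\ge n^\kappa$. Let $h(u,u')$ be the indicator that $u,u'\in\cB(v)$ and $u\adj u'$. Then
\begin{equation}\label{eq:hoeff}
T(v)=t+m\,I_1(\phi_v)+\tfrac12I_2(h),
\end{equation}
where
\[
I_2(h)=\sum_{u\ne u'\in\cP}h(u,u')-2\sum_{u\in\cP}\int h(u,\cdot)\,d\mu+\iint h\,d\mu^2
\]
is the double Wiener--It\^o integral of $h$.

\emph{The quadratic term.} By the moment formula for such integrals~\cite[Chapter 12]{LP}, $\E I_2(h)^p$ is a sum of at most $C_p$ terms. Each term is indexed by a loopless multigraph $\Gamma$ with $p$ edges and minimum degree at least two, and equals
\[
\int\prod_{ii'\in E(\Gamma)}h(u_i,u_{i'})\prod_{i\in V(\Gamma)}d\mu(u_i).
\]
Suppose that $\Gamma$ has $q$ vertices, and take a maximal matching, of size $j$ say. Keeping only the edges of the matching bounds the integral by $(2t)^jm^{q-2j}\le C_pt^{q-j}$. The unmatched vertices form an independent set and have degree at least two, so $p\ge j+2(q-2j)$. Also $p\ge q$. Adding these gives $q-j\le2p/3$. Hence $\E I_2(h)^p\le C_pt^{2p/3}$ for every even $p$, and $|I_2(h)|\le t^{3/4}$ w.o.p.

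\emph{The linear term.} We have $\int\phi_v\,d\mu=2t/m$. If $\alpha<\frac34$, then $t/m\ge n^\kappa$, and \eqref{eq:bern} gives $m|I_1(\phi_v)|\le t/\ell$ w.o.p.

If $\alpha\ge\frac34$, then $t/m\le C\ell$. The function $f=\phi_v1_{\{\phi_v\le\ell^{-4}\}}$ therefore has $\int f^2\,d\mu\le C\ell^{-3}$, and \eqref{eq:bern} gives $|I_1(f)|\le\ell^{-1/2}$ w.o.p. By Lemma~\ref{lem:comp}(b), $\int(\phi_v-f)\,d\mu=o(1)$. Thus $I_1(\phi_v)=X(v)+o(1)$ w.o.p.

By the Mecke formula these estimates hold a.a.s.\ for all heavy vertices at once. For $\alpha<\frac34$, \eqref{eq:hoeff} gives $T(v)\sim t$. For $\alpha=\frac34$ the same is true, since $X(v)\le J$ and $m=o(t)$. For $\alpha>\frac34$ we have $m\sim\beta t$, so $T(v)=t(1+\beta X(v)+o(1))$. In all cases $t\sim\binom{\deg v}2\gamma_n(\deg v)$ by Lemma~\ref{lem:tlarge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
The case $\alpha\le\frac34$ is part of Proposition~\ref{prop:vertex}. Let $\alpha>\frac34$, choose $\delta$ with $n^\delta\le K$, and fix $y>0$. By Lemma~\ref{lem:comp}(c), a.a.s.\ no vertex of degree at least $K$ has $j+1$ companions of share above $y$. So all such vertices have $X(v)\le j+Jy$. For $j\ge1$, Lemma~\ref{lem:exist} with $W=2K/\xi$ provides one with $X(v)\ge j-o(1)$. Apply Proposition~\ref{prop:vertex} and let $y\to0$.
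\end{proof}

\section{Vertices of equal degree}\label{sec:shared}

Let $\alpha>\frac34$. To average Proposition~\ref{prop:vertex}, we need to know how many other vertices have the same degree as a vertex with a companion. We expose the vertices of large weight first, and use the remaining ones to make most degrees independent. Put
\[
\lambda_k=2\alpha\xi^{2\alpha}\,nk^{-2\alpha-1},\qquad E_K=nK^{1-4\alpha}\asymp\lambda_KK^{2-2\alpha}.
\]
Since $\alpha>\frac34$, we can fix $\sigma$ with
\[
\max\Big\{\frac1{2\alpha+1},\frac1{4\alpha-1}\Big\}<\sigma<\frac2{4\alpha+1}<\frac12 .
\]
Fix $H\ge2$ and let $n^\delta\le K\le n^\sigma$. Let $M=n^\eta$, where $\eta>0$ is so small that for all such $K$
\begin{equation}\label{eq:M}
M^5\le K^{b-1/2}\qquad\text{and}\qquad M\le\lambda_K\sqrt K .
\end{equation}
This is possible because $b>\frac12$. Note that $M\le K^{1/10}$.

Let $V=\{v\in\cP:K/2\le\xi w_v\le2HK\}$. By \eqref{eq:deg}, w.o.p.\ $V$ contains every vertex of weight at most $w^*$ whose degree lies in $[K,HK]$. Two vertices of $V$ are \emph{near} if their chord distance is at most $4HMK/\xi$. A vertex of $V$ is \emph{crowded} if it has a companion or is near another vertex of $V$. Otherwise it is \emph{lone}. Let $Y(k)$ and $N^\circ(k)$ be the numbers of crowded and of lone vertices of degree $k$.

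Let $\cH$ be the $\sigma$-field generated by the vertices of weight above $M$. By Lemma~\ref{lem:comp}(a), it determines which vertices are crowded. Let $\cB^-(v)$ be the part of $\cB(v)$ of weight at most $M$. Let $\cF$ be generated by $\cH$ and the vertices in $\cB^-(v)$ for all crowded $v$. The degrees of crowded vertices are $\cF$-measurable.

\begin{proposition}\label{prop:shared}
There is an event $\cG\in\cF$ of probability $1-O(1/M)$ on which (a) and (b) hold for all $k\in[K,HK]$.
\begin{enumerate}
\item[(a)] Given $\cF$, the degrees of the lone vertices are independent. The probabilities $q_v(k)=\Pee(\deg v=k\mid\cF)$ of the lone vertices are at most $CK^{-1/2}$, and their sum is $\Lambda_k=\lambda_k(1+O(M^{-1/6}))$.
\item[(b)] $Y(k)\le C(1+\lambda_K/M)$.
\end{enumerate}
If $\lambda_K\le\ell^2$, then in addition:
\begin{enumerate}
\item[(c)] $\Pee(Y(k)\ge1)=o(1)$, uniformly in $k\in[K,HK]$.
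\item[(d)] The number of vertices of $V$ that have a companion, and have the same degree as another crowded vertex, is $o_\Pee(E_K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the first exposure.} For $v\in V$, let $D^+(v)$ be its number of neighbours of weight above $M$. Put $m^-(v)=\mu(\cB^-(v))$ and $m^+(v)=m(w_v)-m^-(v)$. As $K\le\sqrt n$, Lemma~\ref{lem:balls} and \eqref{eq:M} give
\begin{equation}\label{eq:mV}
m(w_v)=\xi w_v+O(K^{1-b})=\xi w_v+O(\sqrt K/M),\qquad m^+(v)\le CKM^{-1/2}.
\end{equation}
Let $V_k=\{v\in V:|\xi w_v-k|\le\ell\sqrt k\}$. Let $\cG_0\in\cH$ be the event that $|V|\le2n$ and that the following hold, for a suitable constant $J'$.
\begin{enumerate}
\item[(G1)] Each vertex of $V$ is near fewer than $J'$ others.
\item[(G2)] There are at most $M^2E_K$ crowded vertices.
\item[(G3)] $|D^+(v)-m^+(v)|\le\sqrt KM^{-1/5}$ for all $v\in V$.
\item[(G4)] For all $k\in[K,HK]$, we have $|V_k|\le C\ell\lambda_K\sqrt K$ and $\sum_{v\in V_k}\varphi_k(\xi w_v-k)=\lambda_k(1+O(M^{-1/5}))$.
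\end{enumerate}
The number of vertices near a given one is Poisson with mean at most $CMK^{1-2\alpha}\le n^{-\kappa}$. So (G1) fails with probability $O(1/n)$ if $J'$ is large. By the same bound and Lemma~\ref{lem:comp}(c), the expected number of crowded vertices is at most $CME_K$. So (G2) fails with probability $O(1/M)$. Property (G3) holds w.o.p.\ by \eqref{eq:bern} and \eqref{eq:mV}.

The values $\xi w_v$ form a Poisson process with intensity $\chi(y/\xi)\lambda_y\,dy$. Hence the sum in (G4) has mean $\lambda_k(1+O(\ell/\sqrt K))$, its terms are at most $K^{-1/2}$, and its variance is $O(\lambda_KK^{-1/2})$. Since $\lambda_K\sqrt K\ge M$, \eqref{eq:bern} shows that (G4) holds w.o.p. Thus $\Pee(\cG_0)=1-O(1/M)$.

\emph{Step 2: the conditional degrees.} Given $\cH$, the degree of $v\in V$ is $D^+(v)$ plus a Poisson variable with mean $m^-(v)\asymp K$. So it takes each value with probability at most $CK^{-1/2}$. As $b\le2\alpha-1$, \eqref{eq:M} gives $M^2E_K\le C\lambda_K\sqrt KM^{-3}$. On $\cG_0$ we therefore have, for every $k$,
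\begin{equation}\label{eq:crowded}
\sum_{v\text{ crowded}}\Pee(\deg v=k\mid\cH)\le C\lambda_KM^{-3}.
\end{equation}
This proves (c).

If $v,v'\in V$ are not near, then $\cB^-(v)$ and $\cB^-(v')$ are disjoint, by Lemma~\ref{lem:adj} and the triangle inequality. Hence, given $\cH$, vertices that are pairwise not near have independent degrees. For the same reason the lone vertices have independent degrees given $\cF$, with the same laws as given $\cH$.

On $\cG_0$, (G3) and \eqref{eq:mV} give $D^+(v)+m^-(v)=\xi w_v+O(\sqrt KM^{-1/5})$. For $v\in V_k$ we also have $m^-(v)=k(1+O(M^{-1/2}))$, so \eqref{eq:llt} yields
\[
\Pee(\deg v=k\mid\cH)=\varphi_k(\xi w_v-k)+O(K^{-1/2}M^{-1/5}).
\]
For $v\in V\setminus V_k$ this probability is at most $e^{-\kappa\ell^2}$, by \eqref{eq:bern}. Summing over $V$ with (G4), and subtracting \eqref{eq:crowded}, proves (a).

\emph{Step 3: the crowded vertices.} On $\cG_0$, use (G1) to divide the crowded vertices into $J'$ classes of pairwise not near vertices. Given $\cH$, the number of vertices of degree $k$ in a class is a sum of independent indicators, with mean at most $C\lambda_KM^{-3}$. It is at least $j$ with probability at most $(eC\lambda_KM^{-3}/j)^j$. For $j=\lceil C'+\lambda_K/M\rceil$ with $C'$ large, this is at most $n^{-2}$. A union bound over $k$ and the classes shows that (b) holds outside an event of probability $O(1/n)$. Let $\cG$ be the intersection of $\cG_0$ with (b).

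It remains to prove (d). The expected number of vertices of $V$ with a companion is at most $\ell^CE_K$. By \eqref{eq:crowded}, on $\cG_0$ each of them has conditional probability at most $C\ell^2M^{-3}$ of having the same degree as a crowded vertex that is not near it. This accounts for $o_\Pee(E_K)$ vertices. By \eqref{eq:deg} and \eqref{eq:mV}, w.o.p.\ any two vertices of $V$ with equal degrees have weights within $C\ell\sqrt K$ of each other. The expected number of near pairs with such weights is at most
\[
C\,nK^{-2\alpha}\cdot MK\cdot\ell\sqrt K\,K^{-2\alpha-1}=C\ell MK^{-1/2}E_K=o(E_K).\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:window}}\label{sec:proofs}

Choose $\delta<1/(2\alpha+1)$ as in Proposition~\ref{prop:small}. That proposition covers all degrees up to $n^\delta$. For $\alpha\le\frac34$, Proposition~\ref{prop:vertex} covers the rest, and Theorem~\ref{thm:main}(i) follows.

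Now let $\alpha>\frac34$. Let $\bar X(k)$ be the average of $X(v)$ over the vertices of degree $k$, or $0$ if there are none. By Proposition~\ref{prop:vertex}, for $\cK\subseteq[n^\delta,\infty)$,
\begin{equation}\label{eq:reduce}
\Delta_n(\cK)=\beta\max_{k\in\cK}\bar X(k)+o_\Pee(1).
\end{equation}
We work on the a.a.s.\ events of Section~\ref{sec:vertices}. We apply Proposition~\ref{prop:shared} to $O(\ell)$ intervals of degrees, so a.a.s.\ all the events $\cG$ hold as well.

\subsection{Degrees that occur many times, and the case $\alpha>1$}

Define $K_0$ by $\lambda_{K_0}=\ell^2$, so that $K_0=n^{1/(2\alpha+1)+o(1)}$. Cover $[n^\delta,K_0]$ by intervals $[K,2K]$. For $k\le K_0$, Proposition~\ref{prop:shared}(a) and the Chernoff bound give $N^\circ(k)\ge\lambda_k/2$ w.o.p.\ on $\cG$. By Proposition~\ref{prop:shared}(b), a.a.s.
\begin{equation}\label{eq:many}
\max_{n^\delta\le k\le K_0}\bar X(k)\le\max_{n^\delta\le k\le K_0}\frac{JY(k)}{N^\circ(k)}\le C(\ell^{-2}+M^{-1})=o(1).
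\end{equation}

If $\alpha>1$, then $4\alpha-1>2\alpha+1$. By Lemma~\ref{lem:comp}(c) with $j=1$, a.a.s.\ no vertex of degree at least $K_0$ has a companion. This completes the proof of Theorem~\ref{thm:main}(i).

For the rest of the section let $\frac34<\alpha\le1$. Then $6\alpha-2>2\alpha+1$, so Lemma~\ref{lem:comp}(c) with $j=2$ shows that a.a.s.
\begin{equation}\label{eq:one}
\text{every vertex of degree at least $K_0$ has at most one companion.}
\end{equation}
In particular $\Delta_n\le\beta+o_\Pee(1)$.

\subsection{Degrees outside the exceptional window}

Fix $0<y<1$. Let $K_0\le K\le n^\sigma$ and $K\le K'\le2K$, and suppose that $\bar X(k)>y$ for some $k\in[K,K']$. By \eqref{eq:one}, some vertex of degree $k$ has a companion of share above $y$. The set of such degrees $k$ is $\cF$-measurable, and its expected size is at most $C_yE_K$ by Lemma~\ref{lem:comp}(c). Moreover $N^\circ(k)\le Y(k)/y\le j$, for a constant $j=j(y)$. On $\cG$ we have $\Lambda_k=\lambda_k+o(1)$. Taking $z=1/(1+\Lambda_k)$,
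\[
\Pee(N^\circ(k)\le j\mid\cF)\le z^{-j}\,\E[z^{N^\circ(k)}\mid\cF]\le z^{-j}e^{-(1-z)\Lambda_k}\le C_y(1+\lambda_k)^je^{-\lambda_k}.
\]
Hence the probability that our a.a.s.\ events hold and $\bar X(k)>y$ for some $k\in[K,K']$ is at most
\begin{equation}\label{eq:block}
C_y\,E_K\,(1+\lambda_K)^j\,e^{-\lambda_{K'}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:window}(i)]
The definition of $K_1$ says that $\lambda_{K_1}=\frac{2-2\alpha}{2\alpha+1}\,\ell$. Therefore
\begin{equation}\label{eq:balance}
E_K=e^{(1+o(1))\lambda_{K_1}}\qquad\text{whenever }K=n^{1/(2\alpha+1)+o(1)} .
\end{equation}
For $K'\le(1-\eps)K_1$ we have $\lambda_{K'}\ge(1-\eps)^{-1}\lambda_{K_1}$, so \eqref{eq:block} is at most $n^{-\kappa}$. Summing over $O(\ell)$ intervals deals with $[K_0,(1-\eps)K_1]$. By Lemma~\ref{lem:comp}(c), a.a.s.\ no vertex of degree at least $\omega_nK_2$ has a companion of share above $y$, so $\bar X(k)\le y$ for those degrees. Combine these bounds with \eqref{eq:reduce} and \eqref{eq:many}, and let $y\to0$.
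\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}(iii)]
For $\alpha=1$ we have $E_K\asymp\lambda_K$. For $U>1$ put $\cK_U=[\xi n^{1/3}/U,\ \xi Un^{1/3}]$. Cover the degrees between $K_0$ and $\cK_U$ by intervals $[K,2K]$, on which \eqref{eq:block} is at most $C_y(1+\lambda_K)^{j+1}e^{-\lambda_K/8}$. The values $\lambda_K$ form a geometric progression whose smallest term has order $U^3$. So the sum of these bounds tends to zero as $U\to\infty$, uniformly in $n$. Above $\cK_U$, Lemma~\ref{lem:comp}(c) bounds the probability of a share above $y$ by $C_yU^{-3}$. Hence for every $y>0$
\begin{equation}\label{eq:tight}
\lim_{U\to\infty}\limsup_{n\to\infty}\Pee\big(\Delta_n([2,\infty)\setminus\cK_U)>y\big)=0,
\end{equation}
which implies the claim.
\end{proof}

\subsection{Degrees inside the window, for $\frac34<\alpha<1$}

\begin{proof}[Proof of Theorem~\ref{thm:window}(ii) and Theorem~\ref{thm:main}(ii)]
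The upper bound follows from \eqref{eq:one}. Let $(1+\eps)K_1\le K\ll K_2$. Then $\lambda_K\le\ell^2$ and $E_K\to\infty$. Apply Lemma~\ref{lem:exist} with $j=1$, with $W=(1+\eps/3)K/\xi$, and with $\eps/4$ in place of $\eps$. A.a.s.\ it gives at least $\kappa E_K$ vertices with degree in $[K,(1+\eps)K]$ and $X(v)=1-o(1)$.

By Proposition~\ref{prop:shared}(d), almost all of them are the only crowded vertex of their degree. Let $S$ be the set of $k\in[K,(1+\eps)K]$ such that $Y(k)=1$ and the crowded vertex of degree $k$ has $X(v)=1-o(1)$ as above. Then $S$ is $\cF$-measurable, and a.a.s.\ $|S|\ge\kappa E_K/2$. It suffices to find $k\in S$ with $N^\circ(k)=0$, since then $\bar X(k)=1-o(1)$.

By Proposition~\ref{prop:shared}(a), on $\cG$
\[
\Pee(N^\circ(k)=0\mid\cF)=\prod_{v\text{ lone}}(1-q_v(k))=e^{-\lambda_k+o(1)} .
\]
For distinct $k$ and $k'$ these events are negatively correlated given $\cF$, because
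\[
1-q_v(k)-q_v(k')\le(1-q_v(k))(1-q_v(k')).
\]
So the number of $k\in S$ with $N^\circ(k)=0$ has conditional variance at most its conditional mean. This mean is a.a.s.\ at least a constant times $E_Ke^{-\lambda_K}$.

If $\lambda_K\le1$, this tends to infinity because $E_K$ does. If $\lambda_K>1$, then \eqref{eq:balance} applies and $\lambda_K\le\lambda_{K_1}/(1+\eps)$, so again it tends to infinity. Chebyshev's inequality proves Theorem~\ref{thm:window}(ii). Taking $K=n^{1/(2\alpha+1)}$ gives Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{The limit law for $\alpha=1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Here $\xi=2a$. In \eqref{eq:Delta}, associate the first ratio with $s$ and the second with $s'$. Let $\Delta^U$ be defined like $\Delta$, using only ratios associated with a value in $[1/U,U]$. Then $\Delta^U\uparrow\Delta$ as $U\to\infty$. By \eqref{eq:tight}, it suffices to prove that $\Delta_n(\cK_U)$ converges in distribution to $\Delta^U$ for each fixed $U$.

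\emph{Close pairs.} Represent a pair of vertices with weights $sn^{1/3}<s'n^{1/3}$ and signed arc distance $xn^{1/3}$ by the point $(s,s',x)$. For $U'>2U$ let
\[
\cC=\{(s,s',x):\ 1/U'\le s<s'\le U',\ |x|\le U'^2\}.
\]
By the Mecke formula, the mean measure of the pairs in $\cC$ has density tending to $2s^{-3}\cdot as'^{-3}=\xi(ss')^{-3}$. Vertices with the relevant weights have density $O(n^{-2/3})$ along the circle. Cut the circle into arcs of length about $n^{2/5}$. The expected number of arcs carrying three such vertices is $O(n^{-1/5})$. The expected number of pairs in $\cC$ separated by an endpoint of an arc is $O(n^{-1/15})$. The arcs are independent, and each carries a pair with probability $o(1)$. So the pairs in $\cC$ converge to the Poisson process in \eqref{eq:Delta}, restricted to $\cC$.

For a pair $v,v'$ in $\cC$, Lemma~\ref{lem:adj} and dominated convergence give $g(v,v')=\xi n^{1/3}(\psi(s,s',x)+o(1))$. Since $\psi$ is bounded below on $\cC$, the two vertices are companions of each other. By \eqref{eq:one},
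\[
X(v)=\psi/s+o(1),\qquad X(v')=\psi/s'+o(1).
\]
Their degrees are $\xi n^{1/3}(s+o(1))$ and $\xi n^{1/3}(s'+o(1))$.

\emph{Multiplicities.} Apply Proposition~\ref{prop:shared} with $[K,HK]=\cK_{2U'}$, so that $E_K\asymp\lambda_K\asymp1$. By part (d), a.a.s.\ each member $v$ of a pair in $\cC$ is the only crowded vertex of its degree. Thus
\[
\bar X(\deg v)=\frac{X(v)}{1+N^\circ(\deg v)} .
\]
These degrees are distinct and $\cF$-measurable, and their number is bounded in probability. By part (a), the vector of the corresponding values of $N^\circ$ is, given $\cF$, a sum of independent vectors. Each summand is zero or a unit vector, and is non-zero with probability $O(K^{-1/2})$. By Poisson approximation the coordinates are asymptotically independent Poisson variables, with means $\lambda_{\deg v}+o(1)$. For weight $sn^{1/3}$ this mean is $2/(\xi s^3)+o(1)$. Consequently $\beta$ times the maximum of $\bar X$ over these degrees in $\cK_U$ converges in distribution to the variable $\Delta^{U,U'}$ obtained by restricting $\Delta^U$ to $\cC$.

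\emph{Other degrees.} Fix $y>0$, and suppose that a vertex with degree in $\cK_U$ has a companion of share above $y$. By Lemma~\ref{lem:comp}(a), if $U'$ is large then the pair lies in $\cC$ unless the companion has weight above $U'n^{1/3}$. By the same lemma, the expected number of pairs of the latter kind is at most $C_{U,y}/U'$. Outside an event of probability $C_{U,y}/U'+o(1)$, all other degrees in $\cK_U$ therefore have $\bar X(k)\le y$. Let $U'\to\infty$, so that $\Delta^{U,U'}\uparrow\Delta^U$, and then let $y\to0$. By \eqref{eq:reduce} this proves the convergence.

\emph{The law of $\Delta$.} The Poisson process is almost surely non-empty and $0<\psi\le s$, so $0<\Delta\le\beta$. Take either member of a pair, with scaled weight $s$. Its ratio exceeds $\frac12$ only if its mark is zero and its share exceeds $\frac12$. As in Lemma~\ref{lem:comp}(b), such points have total intensity at most $C\int_0^\infty s^{-4}e^{-2/(\xi s^3)}\,ds<\infty$. So $\Delta=\beta$ exactly when some point has $Z=0$ and $\psi=s$, that is, $Z=0$ and $|x|\le s'-s$. These points have total intensity
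\[
\int_0^\infty\xi s^{-3}e^{-2/(\xi s^3)}\int_s^\infty2(s'-s)s'^{-3}\,ds'\,ds=\xi\int_0^\infty s^{-4}e^{-2/(\xi s^3)}\,ds=\frac{\xi^2}6 .\qedhere
\]
\end{proof}

\subsection{No other deterministic approximation exists}

It remains to prove the last assertion of Theorem~\ref{thm:main}. Let $\frac34<\alpha\le1$ and
\[
\cK=\big[\tfrac12\xi n^{1/(2\alpha+1)},\ 2\xi n^{1/(2\alpha+1)}\big].
\]
Take any integers $k_n\in\cK$, so that $\lambda_{k_n}\asymp1$. By Proposition~\ref{prop:shared}(a) and (c), with probability bounded away from zero we have $N^\circ(k_n)\ge1$ and $Y(k_n)=0$. In that case $k_n$ occurs and $c(k_n;G_n)\sim\gamma(k_n)$, by Proposition~\ref{prop:vertex}.

If functions $f_n$ as in the theorem existed, we would therefore have $f_n(k_n)\sim\gamma(k_n)$ for every such sequence. Then $f_n/\gamma\to1$ uniformly on $\cK$, and so $\Delta_n(\cK)\toP0$. For $\alpha<1$ this contradicts Theorem~\ref{thm:window}(ii). For $\alpha=1$ it contradicts the convergence of $\Delta_n(\cK)$ to the non-zero variable $\Delta^U$ with $U=2$. \qed

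\end{document}
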